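\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[The signed reflection function by counting]{Positive definiteness of the signed reflection function in type B/C by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bożejko, Dołęga, Ejsmont and Gal determined the parameters for which the signed reflection function $\phi_{q_+,q_-}$ on the infinite hyperoctahedral group is positive definite, and showed that it is then an extreme character. We give a short, self-contained proof of their theorem. The parameters are found by summing the function over $B(n)$, positivity follows by counting fixed words, and extremality follows from the Cauchy--Schwarz inequality. No irreducible character of dimension greater than one, no symmetric function and no classification of characters is used. The same argument settles type D.
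\end{abstract}

\maketitle

\section{Introduction}

Length functions are a classical source of positive definite functions on groups. If $\ell$ is the word length, then $q^{\ell}$ is positive definite for all $-1\le q\le 1$, both on free groups, by a theorem of Haagerup \cite{Haa}, and on Coxeter groups, by a theorem of Bożejko, Januszkiewicz and Spatzier \cite{BJS}. The picture changes when $\ell$ is the length with respect to all reflections. The function $q^\ell$ is then central, and on the infinite symmetric group $\Sym{\infty}$ it is positive definite only for $q=0$ and $q=\pm1,\pm\frac12,\pm\frac13,\dots$. These values give some of the extreme characters classified by Thoma \cite{Tho}, and Bożejko and Guta \cite{BG} built generalized Gaussian processes from them.

The infinite hyperoctahedral group $B(\infty)$ has two classes of reflections, long and short. Bożejko, Dołęga, Ejsmont and Gal \cite{BDEG} gave them separate weights $q_+$ and $q_-$, and so obtained the \emph{signed reflection function} $\phi_{q_+,q_-}$ (Definition~\ref{def:phi} below). Their main result is the following, where $\N=\{0,1,2,\dots\}$.

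\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{BDEG}}]\label{thm:main}
For complex numbers $q_+,q_-$, these four statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi_{q_+,q_-}$ is positive definite on $B(\infty)$;
\item $\phi_{q_+,q_-}$ is a character of $B(\infty)$;
\item $\phi_{q_+,q_-}$ is an extreme character of $B(\infty)$;
\item either $q_+=0$ and $q_-\in[-1,1]$, or
\[
q_+=\frac{\epsilon}{M+N},\qquad q_-=\frac{M-N}{M+N}
\]
for some $\epsilon=\pm1$ and $M,N\in\N$, not both zero.
\end{enumerate}
In the second case of \textup{(iv)}, the restriction of $\phi_{q_+,q_-}$ to $B(n)$ is the normalized trace of an explicit unitary representation on $(\C^{M+N})^{\otimes n}$.
\end{theorem}

The proof in \cite{BDEG} expands $\phi_{q_+,q_-}$ in the irreducible characters of $B(n)$. For this it uses the Frobenius formula of type B \cite{Poi}, the hook-content formula for Schur functions and polynomial interpolation. One then examines the sign of the coefficient of every pair of partitions. Extremality is obtained by locating $\phi_{q_+,q_-}$ in Hirai and Hirai's classification of all extreme characters of $B(\infty)$ \cite{HH}.

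In this paper we show that all of these tools can be dropped. A positive definite function on a finite group has a nonnegative sum. After a change of signs, the sum of $\phi_{q_+,q_-}$ over $B(n)$ is a positive multiple of $M(M-1)\cdots(M-n+1)$, or of the same expression in $N$. This alone forces $M$ and $N$ to be integers. Conversely, for integral $M$ and $N$ the function is, up to sign, the probability that a signed permutation fixes a random word. Finally, disjoint copies of a group element are uncorrelated with respect to $\phi_{q_+,q_-}$, and this gives extremality.

Each of these ideas has a precedent in type A. Obtaining integrality from positivity on the symmetrizer and the antisymmetrizer goes back at least to Doplicher, Haag and Roberts \cite{DHR}. It is also used by Okounkov \cite{Oko}, and Köstler and Nica \cite[Section~4]{KN} apply it to $q^\ell$ on $\Sym{\infty}$ in the form closest to ours. The action on words is the starting point of Gnedin, Gorin and Kerov \cite[Section~2]{GGK}; for wreath products, see Zhao \cite{Zha} and the work of Miller cited there, which cover the characters with $M-N=1$. Our extremality argument is a direct proof of the easy half of Thoma's multiplicativity criterion \cite{Tho}. The product in Lemma~\ref{lem:sum} also occurs in \cite[Section~4.1.1]{BDEG}, where it is combined with the theorem to derive an exclusion principle. Our contribution is to observe that these elementary devices prove the entire two-parameter theorem. None of the works just mentioned is needed to follow the proof.

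In Section~\ref{sec:prelim} we compute $\phi_{q_+,q_-}$ from its definition, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. The appendix treats type D.

\section{Signed permutations and their reflections}\label{sec:prelim}

\subsection{Positive and negative cycles}
Write $\bar i=-i$, $[n]=\{1,\dots,n\}$ and $[\pm n]=[n]\cup-[n]$. The group $B(n)$ consists of the permutations of $[\pm n]$ that commute with $i\mapsto\bar i$, and $B(\infty)=\bigcup_nB(n)$. The \emph{long reflections} are the elements $(i\;j)(\bar i\;\bar j)$ with $|i|\ne|j|$, and the \emph{short reflections} are the elements $(i\;\bar i)$.

An element $\sigma\in B(n)$ amounts to a permutation $|\sigma|\in\Sym{n}$, given by $i\mapsto|\sigma(i)|$, together with $n$ arbitrary signs $g_i=\sigma(i)/|\sigma(i)|$. Both $\sigma\mapsto|\sigma|$ and $\sigma\mapsto g_1\cdots g_n$ are homomorphisms.

Let $C\subset[n]$ be a cycle of $|\sigma|$, where fixed points count as cycles. We call $C$ \emph{positive} or \emph{negative} according to the sign of $\prod_{i\in C}g_i$. On the set $\pm C=C\cup-C$, the element $\sigma$ acts as
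\begin{equation}\label{eq:cycles}
(a_1\cdots a_m)(\bar a_1\cdots\bar a_m)\qquad\text{or}\qquad(a_1\cdots a_m\,\bar a_1\cdots\bar a_m),
\end{equation}
respectively, where $m=|C|$. Let $c_+$ and $c_-$ be the numbers of positive and negative cycles of $\sigma$, and put $c=c_++c_-$.

\subsection{The signed reflection function}

\begin{definition}[\cite{BDEG}]\label{def:phi}
A factorization $\sigma=r_1\cdots r_k$ into reflections is \emph{minimal} if $k$ is as small as possible. It is \emph{non-mixing} if each orbit of each $r_i$ on $[\pm n]$ lies in an orbit of $\sigma$. If a minimal non-mixing factorization has $k_+$ long and $k_-$ short factors, we set $\phi_{q_+,q_-}(\sigma)=q_+^{k_+}q_-^{k_-}$, with $0^0=1$.
\end{definition}

The following formula is from \cite{BDEG}. We include a short proof.

\begin{proposition}\label{prop:formula}
Every $\sigma\in B(n)$ has a minimal non-mixing factorization, and any such factorization has $k_+=n-c$ and $k_-=c_-$. Thus
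\begin{equation}\label{eq:phi}
\phi_{q_+,q_-}(\sigma)=q_+^{\,n-c}\,q_-^{\,c_-}.
\end{equation}
\end{proposition}

\begin{proof}
With $t_j=(a_j\;a_{j+1})(\bar a_j\;\bar a_{j+1})$, the two elements in \eqref{eq:cycles} are $t_1\cdots t_{m-1}$ and $(a_1\;\bar a_1)\,t_1\cdots t_{m-1}$. This gives a non-mixing factorization of $\sigma$ with $(n-c)+c_-=n-c_+$ factors. It is minimal: the fixed space of the signed permutation matrix of $\sigma$ has codimension $n-c_+$ in $\R^n$, while that of a product of $k$ reflections has codimension at most $k$.

In any non-mixing factorization each factor is supported in a single set $\pm C$, so the factors supported in $\pm C$ multiply to the restriction of $\sigma$ to that set. At least $|C|-1$ of them are long, because a cycle of length $|C|$ is not a product of fewer transpositions. If $C$ is negative, at least one of them is short, because $g_1\cdots g_n=1$ for every long reflection. Hence $k_+\ge n-c$ and $k_-\ge c_-$, and minimality forces both equalities.
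\end{proof}

Neither exponent in \eqref{eq:phi} changes when $n$ is increased, or when $\sigma$ is conjugated or inverted. Both exponents add under products of elements with disjoint supports. Therefore $\phi=\phi_{q_+,q_-}$ is a central function on $B(\infty)$ with $\phi(\id)=1$, and
\begin{equation}\label{eq:mult}
\phi(\sigma^{-1})=\phi(\sigma),\qquad
\phi(\sigma\tau)=\phi(\sigma)\phi(\tau)\quad\text{if $\sigma,\tau$ have disjoint supports.}
\end{equation}

\subsection{Summation lemma}

\begin{lemma}\label{lem:sum}
We have
\[
\sum_{\sigma\in B(n)}\phi_{q_+,q_-}(\sigma)=\prod_{i=0}^{n-1}(1+q_-+2iq_+).
\]
\end{lemma}

\begin{proof}
Fix $|\sigma|$, with $c$ cycles. Each way of declaring these cycles positive or negative comes from $2^{n-c}$ choices of $g_1,\dots,g_n$. So summing \eqref{eq:phi} over the signs gives $x^cy^{n-c}$, where $x=1+q_-$ and $y=2q_+$. The sum of $x^cy^{n-c}$ over $\Sym{n}$ is $\prod_{i=0}^{n-1}(x+iy)$. Indeed, when a permutation is built letter by letter, the letter $i+1$ either opens a new cycle or is inserted after one of the $i$ earlier letters.
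\end{proof}

\section{The signed reflection function and the characters of $B(\infty)$}\label{sec:main}

\subsection{Characters}
A function $f$ on a group $G$ is \emph{positive definite} if the form
\[
\langle u,v\rangle_f=\sum_{\sigma,\tau\in G}\overline{u_\sigma}\,v_\tau\,f(\sigma^{-1}\tau),
\qquad u=\sum_\sigma u_\sigma\sigma,\quad v=\sum_\tau v_\tau\tau,
\]
on the group algebra $\C[G]$ is positive semidefinite. A \emph{character} is a central positive definite function with $f(\id)=1$. It is \emph{extreme} if it is an extreme point of the convex set of characters. We need two immediate facts.

\begin{enumerate}[label=(P\arabic*)]
\item If $f$ is positive definite, then $\sum_{\sigma\in H}f(\sigma)\ge0$ for every finite subgroup $H$. Indeed, this sum is $\langle u,u\rangle_f/|H|$ for $u=\sum_{\sigma\in H}\sigma$.
\item Changing the sign of $q_+$ or of $q_-$ preserves the positive definiteness of $\phi_{q_+,q_-}$. Indeed, by \eqref{eq:phi} this multiplies the function by the homomorphism $\chi=\sgn|\sigma|$ or $\chi=g_1\cdots g_n$, and $\chi$ can be absorbed in the coefficients by $u_\sigma\mapsto\chi(\sigma)u_\sigma$.
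\end{enumerate}

\subsection{Proof of the classification}
Write $\phi=\phi_{q_+,q_-}$. Since $\phi$ is central and normalized, (i) and (ii) are equivalent, and (iii) implies (ii) by definition. Three implications remain.

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(iv)}]
On $\{\id,r\}$, with $r$ a long or a short reflection, the Gram matrix of $\phi$ is $\left(\begin{smallmatrix}1&q_\pm\\q_\pm&1\end{smallmatrix}\right)$. Hence $q_+,q_-\in[-1,1]$, which settles the case $q_+=0$. If $q_+\neq0$, define nonnegative real numbers
\[
M=\frac{1+q_-}{2|q_+|},\qquad N=\frac{1-q_-}{2|q_+|},
\]
so that $|q_+|=1/(M+N)$ and $q_-=(M-N)/(M+N)$. By (P2), (P1) and Lemma~\ref{lem:sum}, for every $n$,
\[
0\le\sum_{\sigma\in B(n)}\phi_{-|q_+|,\,q_-}(\sigma)=(2|q_+|)^n\,M(M-1)\cdots(M-n+1).
\]
If $M$ were not an integer, then for $n=\lceil M\rceil+1$ the last factor would be negative and all the others positive. So $M\in\N$. Replacing $q_-$ by $-q_-$ gives $N\in\N$.
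\end{proof}

\begin{proof}[Proof of \textup{(iv)$\Rightarrow$(i)}]
Suppose first that $q_+\ne0$. Take an alphabet $X$ of $M+N$ letters, with an involution $x\mapsto\bar x$ that fixes exactly $|M-N|$ of them. A \emph{word} is a map $w\colon[\pm n]\to X$ with $w(\bar i)=\overline{w(i)}$. The group $B(n)$ permutes the $(M+N)^n$ words by $w\mapsto w\circ\sigma^{-1}$. Let $P(\sigma)$ be the corresponding permutation matrix.

A word is fixed by $\sigma$ if and only if it is constant on the orbits of $\sigma$. By \eqref{eq:cycles}, a positive cycle may then carry any letter $x$, with $\bar x$ on the opposite orbit, whereas a negative cycle must carry a letter with $x=\bar x$. Hence
\begin{equation}\label{eq:trace}
\frac{\Tr P(\sigma)}{(M+N)^n}=\frac{(M+N)^{c_+}\,|M-N|^{c_-}}{(M+N)^n}=\phi_{|q_+|,|q_-|}(\sigma).
\end{equation}
The left side is positive definite on $B(n)$, because $\Tr\bigl(P(u)^*P(u)\bigr)\ge0$ for all $u\in\C[B(n)]$. As $n$ is arbitrary, (P2) shows that $\phi$ is positive definite on $B(\infty)$.

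If $q_+=0$, let $M+N\to\infty$ with $(M-N)/(M+N)\to q_-$. By \eqref{eq:phi} this exhibits $\phi$ as a pointwise limit of positive definite functions, so $\phi$ is positive definite.
\end{proof}

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(iii)}]
Let $\phi=t\psi+(1-t)\psi'$, where $\psi,\psi'$ are characters and $0<t<1$. Fix $\sigma\in B(n)$ and put $a=\phi(\sigma)$, which is real because $q_+,q_-$ are. Let $\sigma_1,\dots,\sigma_k$ be the copies of $\sigma$ acting on $k$ disjoint blocks of $n$ coordinates. They are all conjugate to $\sigma$. Put $u_i=\sigma_i-a\id$ and $u=\frac1k\sum_iu_i$. By \eqref{eq:mult},
\[
\langle u_i,u_j\rangle_\phi=\phi(\sigma_i^{-1}\sigma_j)-a^2=
\begin{cases}1-a^2&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\]
Since $\psi$ is central, $\langle\id,u\rangle_\psi=\psi(\sigma)-a$. The Cauchy--Schwarz inequality now gives
\[
t\,|\psi(\sigma)-a|^2\le t\,\langle u,u\rangle_\psi\le\langle u,u\rangle_\phi=\frac{1-a^2}{k}.
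\]
Letting $k\to\infty$, we get $\psi(\sigma)=\phi(\sigma)$. Thus $\psi=\phi$, and hence also $\psi'=\phi$.
\end{proof}

\subsection{The representation}
The last assertion of Theorem~\ref{thm:main} is already contained in \eqref{eq:trace}. Let $\delta=1$ if $M\ge N$ and $\delta=-1$ otherwise. Then $\sigma\mapsto\phi_{\epsilon,\delta}(\sigma)P(\sigma)$ is a unitary representation of $B(n)$ with normalized trace $\phi_{q_+,q_-}$. The map $w\mapsto w(1)\otimes\cdots\otimes w(n)$ identifies its space with $V^{\otimes n}$, where $V\cong\C^{M+N}$ has orthonormal basis $X$. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In this representation a transposition in $\Sym{n}$ acts as $\epsilon$ times the exchange of two tensor factors. The reflection $(i\;\bar i)$ acts on the $i$-th factor by $x\mapsto\delta\bar x$. This involution has trace $M-N$, so its eigenvalues $1$ and $-1$ have multiplicities $M$ and $N$. In an eigenbasis we recover the representation of Schur--Weyl type constructed in \cite{BDEG}.
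\end{remark}

\appendix
\section{The same argument in type D}

Let $D(n)\subset B(n)$ be the kernel of $\sigma\mapsto g_1\cdots g_n$, and let $D(\infty)=\bigcup_nD(n)$. Here we use one outside fact, Carter's lemma \cite[Lemma~2]{Car}: in a finite Weyl group, the reflection length $\ell$ of an element equals the codimension of its fixed space. On $D(n)$ it gives $q^{\ell}=q^{n-c_+}=\phi_{q,q}$. The following result is obtained in \cite[Appendix~A]{BDEG} by means of Clifford theory.

\begin{theorem}
The function $q^\ell$ is positive definite on $D(\infty)$ if and only if $q=0$ or $1/q$ is an odd integer. In that case it is an extreme character of $D(\infty)$, and $\phi_{q,q}$ is positive definite on $B(\infty)$.
\end{theorem}

\begin{proof}
For the listed values, $\phi_{q,q}$ is positive definite on $B(\infty)$ by Theorem~\ref{thm:main}; when $q\neq0$, take $M+N=1/|q|$ and $M-N=\sgn q$. The proof of (ii)$\Rightarrow$(iii) applies unchanged to $D(\infty)$, because the copies $\sigma_i$ are conjugate by unsigned permutations.

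Conversely, let $q^\ell$ be positive definite with $q\ne0$. As before $q$ is real, and multiplying by the homomorphism $(-1)^\ell$ we may assume that $q<0$. The function $\frac12(\phi_{q,q}+\phi_{q,-q})$ equals $q^\ell$ on $D(n)$ and vanishes on the rest of $B(n)$. So (P1) and Lemma~\ref{lem:sum} give
\[
0\le\sum_{\sigma\in D(n)}q^{\ell(\sigma)}=\bigl(1+(n-1)q\bigr)\prod_{i=1}^{n-1}\bigl(1+(2i-1)q\bigr).
\]
Unless $1+(2i-1)q=0$ for some $i$, the right side is nonzero and alternates in sign for large $n$. Hence $1/q$ is an odd integer.
\end{proof}

\subsection{Concluding remarks}
The method of \cite{BDEG} yields more than the theorem, namely the coefficient of every irreducible character of $B(n)$ in $\phi_{q_+,q_-}$. We have not computed these coefficients. Our proof shows that the classification does not depend on them: for real parameters, $\phi_{q_+,q_-}$ is positive definite on $B(\infty)$ as soon as, for every $n$, its inner products with the one-dimensional characters of $B(n)$ are nonnegative.

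\begin{thebibliography}{BDEG}

\bibitem[BDEG]{BDEG} M.~Bożejko, M.~Dołęga, W.~Ejsmont and Ś.~R.~Gal, \emph{Reflection length with two parameters in the asymptotic representation theory of type B/C and applications}, arXiv:2104.14530.

\bibitem[BG]{BG} M.~Bożejko and M.~Guta, \emph{Functors of white noise associated to characters of the infinite symmetric group}, Comm. Math. Phys. \textbf{229} (2002), 209--227.

\bibitem[BJS]{BJS} M.~Bożejko, T.~Januszkiewicz and R.~J.~Spatzier, \emph{Infinite Coxeter groups do not have Kazhdan's property}, J. Operator Theory \textbf{19} (1988), 63--67.

\bibitem[Car]{Car} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[DHR]{DHR} S.~Doplicher, R.~Haag and J.~E.~Roberts, \emph{Local observables and particle statistics I}, Comm. Math. Phys. \textbf{23} (1971), 199--230.

\bibitem[GGK]{GGK} A.~Gnedin, V.~Gorin and S.~Kerov, \emph{Block characters of the symmetric groups}, arXiv:1108.5044.

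\bibitem[Haa]{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HH]{HH} T.~Hirai and E.~Hirai, \emph{Characters for the infinite Weyl groups of type $B_\infty/C_\infty$ and for analogous groups}, in: Non-commutativity, infinite-dimensionality and probability at the crossroads, World Scientific, 2002.

\bibitem[KN]{KN} C.~Köstler and A.~Nica, \emph{A central limit theorem for star-generators of $S_\infty$, which relates to the law of a GUE matrix}, arXiv:1807.05633.

\bibitem[Oko]{Oko} A.~Okounkov, \emph{On the representations of the infinite symmetric group}, arXiv:math/9803037.

\bibitem[Poi]{Poi} S.~Poirier, \emph{Cycle type and descent set in wreath products}, Discrete Math. \textbf{180} (1998), 315--343.

\bibitem[Tho]{Tho} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

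\bibitem[Zha]{Zha} D.~Zhao, \emph{Revisiting Foulkes characters of wreath products}, arXiv:2412.05792.

\end{thebibliography}

\end{document}
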